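\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{{\bf R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tab}{\hspace{15pt}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bu}{{\bf u}}

\title[Output-Sensitive Morse Reduction of Cellular Sheaves]{Output-Sensitive Morse Reduction\\ of Cellular Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the Morse complex of a cellular sheaf with $O(N\kappa)$ operations on restriction maps, where $N$ is the size of the input poset and $\kappa$ is the degeneracy of the output poset. Earlier bounds have the number of critical cells, or its square, in place of $\kappa$. Our bound is optimal up to a constant among algorithms which add and compose maps between stalks. A polynomial improvement on $N\kappa$ by any other algorithm would give a faster satisfiability algorithm for branching programs of exponential size.
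\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Sheaves and Morse reduction}
A cellular sheaf attaches modules to the cells of a complex and linear maps to their incidences. Its cohomology is that of a large, sparse block matrix. Discrete Morse theory shrinks this matrix by cancelling pairs of cells joined by invertible maps, leaving a complex on the unpaired, or \emph{critical}, cells. Finding a pairing is cheap. The expense lies in summing over the gradient paths between critical cells.

Curry, Ghrist and Nanda \cite{CGN} perform this summation with their algorithm {\tt Scythe}, which carries the data of every critical cell forward along the gradient flow. When many paths merge, it would be better to work backward. We show how to choose the direction separately for each pair of critical cells, and that the resulting running time is the best possible.

\subsection{Related and supporting work}

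\subsubsection*{Morse complexes}
The underlying theory is due to Forman \cite{Forman} and, in algebraic form, to Sk\"oldberg \cite{Skoldberg}. Algorithms for constant coefficients appear in \cite{HMMN}, and a bound proportional to the number of cells times the number of critical cells is given in \cite{Rathore}. In the notation of \S\ref{ssec:results}, the main theorem of \cite{CGN} gives time $O(np\tilde m d^\omega)$ and space $O(n^2pd^2)$. The best bounds for sheaves known to us are those of Baris \cite{Baris}, who treats filtered cosheaves. For a single sheaf with $\bar m$ critical cells in all, they read
\[
\text{time } O(np\,\bar m\, d^\omega+n\tilde m),\qquad \text{space } O(n(p+\bar m)d^2).
\]

\subsubsection*{Sums over paths}
Forward and backward summation are the two modes of automatic differentiation \cite{GW}. In database theory, output-sensitive bounds with exponent $3/2$ are known for products of a fixed number of sparse matrices over a semiring \cite{Hu}, and for Boolean path queries \cite{AKOS}. The latter work uses truncated reachability lists, as we do. Musco and Ramesh \cite{MR} show that degeneracy governs the number of matrix--vector products needed to recover a matrix whose sparsity pattern is given. In our problem the pattern is unknown and the ring is arbitrary. We find the pattern using the smallest-last ordering of Matula and Beck \cite{MB} and pruned searches in the manner of Cohen \cite{Cohen}.

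\subsubsection*{Lower bounds}
Our unconditional bound counts parse trees, following Jerrum and Snir \cite{JS}. Basing hardness on branching programs is an idea of Abboud, Hansen, Vassilevska Williams and Williams \cite{AHVW}. The sum-of-squares test in our reduction descends from Behrend \cite{Behrend} and Ruzsa--Szemer\'edi \cite{RS}. Its closest relative is the extraction of diagonal tensors from cycles by Vrana and Christandl \cite{VC}, which generalizes a theorem of Strassen.

\subsection{Problem statement and results}\label{ssec:results}
The input is a cochain complex of free $\bR$-modules, parametrized by $F$ over a graded poset $X$. Given a compatible acyclic matching $\Sigma$, the output is the Morse parametrization $F^\Sigma$ over the poset of critical elements (see \S\ref{sec:background}). We use the following parameters:
\begin{enumerate}
\item $n=|X|$, and $p$ is the largest number of elements covering a single element;
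\item $N$ is the number of elements plus covering relations of $X$, so $N\le n(p+1)$;
\item $d\geq 1$ bounds the ranks of the modules, and $\omega$ is the matrix multiplication exponent;
\item $m_k$ counts the critical elements of dimension $k$, $m=\max(1,\max_k m_k)$, and $\tilde m=\sum_k m_k^2$;
\item $s$ is the number of covering relations of the output poset, and $G_k$ is the bipartite graph which they form between dimensions $k$ and $k+1$;
\item the \emph{degeneracy} $\kappa$ is the least positive integer such that every nonempty subgraph of every $G_k$ has a vertex of degree at most $\kappa$.
\end{enumerate}
A nonempty bipartite graph of minimum degree $\kappa$ has at least $\kappa$ vertices on each side and at least $\kappa^2$ edges. Hence
\begin{equation}\label{eq:kappa}
\kappa\le m\qquad\text{and}\qquad \kappa\le\max(1,\sqrt s).
\end{equation}

\begin{thm*}
For every compatible acyclic matching $\Sigma$, the parametrization $F^\Sigma$ can be constructed deterministically in
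\begin{enumerate}
\item time $O(N\kappa d^\omega)$ and space $O((N+s)d^2+N\kappa)$, or alternatively in
\item time $O\big(N\kappa(d^\omega+\log(2m/\kappa))\big)$ and space $O((N+s)d^2)$.
\end{enumerate}
A matching that follows the pairing rule of {\tt Scythe} can be found within the same bounds.
\end{thm*}

Both running times are $O(Nmd^\omega)$, and the space in (2) is just that of the input and output. The gain in time can be a full factor of $m$. In terms of the combined size $N+s$, part (1) uses $O((N+s)^{3/2})$ block operations, whereas {\tt Scythe} may use $\Omega((N+s)^2)$; see Remark \ref{rem:example}.

One would like a number of block operations linear in $N+s$. We prove two results against this.
\begin{enumerate}
\item Algorithms which form linear combinations and composites of maps between stalks need $\Omega(N\kappa)$ compositions, and $\Omega((N+s)^{3/2})$ in the worst case (Theorem \ref{thm:stalkwise}). This is unconditional, and covers every order of pair reductions.
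\item For arbitrary algorithms, a polynomial improvement on $Nmd^2$, and hence on $N\kappa d^2$, in any polynomial range of the parameters gives an exponentially faster satisfiability algorithm for branching programs (Theorem \ref{thm:bp}).
\end{enumerate}

Section \ref{sec:background} expresses the Morse complex through paths in a weighted graph. In \S\ref{sec:sweep} we divide the work between the two directions, and \S\ref{sec:algos} proves the main theorem. The lower bounds occupy \S\ref{sec:lower}. Section \ref{sec:apps} treats sheaves on graphs and surfaces, and the cost of integral cohomology.

\section{Background}\label{sec:background}

Throughout, $\bR$ is a nonzero commutative ring, and modules are free with chosen finite bases. We work on a word RAM where ring elements and ring operations have unit cost. As in \cite{CGN}, multiplying $d\times d$ matrices, testing invertibility and inverting are taken to cost $O(d^\omega)$ time; we allow $O(d^2)$ space for these tasks. Logarithms are binary.

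\subsection{Parametrized Cochain Complexes}
Let $X$ be a finite graded poset with covering relation $\prec$. A \emph{parametrization} $F$ assigns a module $F(x)$ to each $x\in X$ and a map $F_{xy}:F(x)\to F(y)$ to each $x\prec y$. These maps must be the blocks of a coboundary operator on $C^k=\bigoplus_{\dim x=k}F(x)$. A cellular sheaf gives an example, with its stalks as the modules and its signed restriction maps as the blocks.

A \emph{matching} $\Sigma$ is a set of disjoint pairs $(x,y)$ with $x\prec y$. It is \emph{compatible} if $F_{xy}$ is invertible for each pair. For distinct pairs write $(x,y)\lhd(x',y')$ when $x\prec y'$, and call $\Sigma$ \emph{acyclic} if $\lhd$ has no cycles. Elements in no pair are \emph{critical}.

\subsection{Flow Graphs}
Fix a compatible acyclic matching $\Sigma$.

\begin{defn}
The \emph{flow graph} $\Gamma_k$ has three kinds of nodes:
\begin{enumerate}
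\item \emph{sources} $a$, the critical elements of dimension $k$, with $\underline a=a$;
\item \emph{sinks} $b$, the critical elements of dimension $k+1$, with $\overline b=b$;
\item \emph{inner nodes} $v=(\underline v,\overline v)\in\Sigma$ with $\dim\underline v=k$.
\end{enumerate}
There is an arc $u\to v$ whenever $u\ne v$ and $\underline u\prec\overline v$. Its \emph{weight} is
\[
W_{uv}=\begin{cases}F_{\underline u\,\overline v}& v\text{ a sink},\\ -F_{\underline v\,\overline v}^{-1}\circ F_{\underline u\,\overline v}& v\text{ inner}.\end{cases}
\]
\end{defn}

This graph is acyclic, and the $\Gamma_k$ have total size $O(N)$. We say that $u$ \emph{reaches} $v$ if there is a directed path from $u$ to $v$, possibly of length zero. Let $P(u,v)$ be the sum, over all such paths, of the composite of the weights. Thus $P(u,u)=\id$, and for $u\neq v$,
\begin{equation}\label{eq:rec}
P(u,v)=\sum_{w\to v}W_{wv}\circ P(u,w)=\sum_{u\to w}P(w,v)\circ W_{uw}.
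\end{equation}
In the \emph{Morse poset}, a sink $b$ covers a source $a$ when $a$ reaches $b$, and the corresponding block is $F^\Sigma_{ab}=P(a,b)$. This is the gradient path formula of \cite{CGN}, with a direct arc $a\to b$ supplying the term $F_{ab}$.

\begin{thm}[Sk\"oldberg \cite{Skoldberg}; see also \cite{CGN}]
The modules $F(a)$ of the critical elements and the maps $F^\Sigma_{ab}$ form a cochain complex with the same cohomology as $F$.
\end{thm}

For examples we reverse the construction.

\begin{lem}\label{lem:realize}
Let $\Gamma$ be a directed acyclic graph with modules on its nodes and linear maps $W_{uv}$ on its arcs. Designate disjoint sets of sources, having no incoming arcs, and of sinks, having no outgoing arcs. Then $\Gamma$ is the flow graph $\Gamma_0$ of a two-term parametrization whose size $N$ is linear in that of $\Gamma$.
\end{lem}
\begin{proof}
Take an element $x_u$ of dimension $0$ for each non-sink $u$, and an element $y_v$ of dimension $1$ for each non-source $v$. Each carries the module of its node. Put $x_u\prec y_v$ with block $W_{uv}$ for each arc. For each inner node put $x_v\prec y_v$ with block $-\id$, and match these two elements.
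\end{proof}

Such a parametrization comes from a cellular sheaf on a regular $2$-complex of size $O(N)$, once the cells with zero stalk are discarded. Indeed, take disjoint edges for the $x_u$. For each $y_v$ attach a polygon whose sides are the edges $x_u\prec y_v$, separated by new edges. Give all vertices and new edges the zero stalk.

\begin{rem}\label{rem:example}
Join $m$ sources to the first node of a path of $m$ inner nodes, and end the path at one sink. Then $N+s=O(m)$ and $\kappa=1$. Reducing the pairs in the direction of the flow, as {\tt Scythe} does, updates $m$ blocks for each of the $m$ pairs. The mirror image is equally bad for reduction in the opposite direction, and the disjoint union is bad for both. Our algorithm takes linear time on all three.
\end{rem}

\section{The Two-Sided Sweep}\label{sec:sweep}

Fix $k$, write $\Gamma=\Gamma_k$ and $G=G_k$, and let $A$ and $B$ be the sets of sources and sinks. A \emph{ranking} is a bijection $r:A\cup B\to\{1,\ldots,|A|+|B|\}$. Its \emph{load} is the largest number of lower-ranked neighbours of a vertex of $G$. We will compute each block $F^\Sigma_{ab}$ starting from whichever of $a,b$ has lower rank.

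For a node $v$, let $r^+(v)$ be the largest rank of a sink which $v$ reaches, and $r^-(v)$ the largest rank of a source which reaches $v$. An empty maximum is $0$. For $a\in A$ and $b\in B$ put
\[
V_a=\{v: a\text{ reaches }v,\ r^+(v)>r(a)\},\qquad
V_b=\{v: v\text{ reaches }b,\ r^-(v)>r(b)\}.
\]

\begin{lem}\label{lem:key}
Suppose that $r$ has load at most $t$.
\begin{enumerate}
\item If $v\in V_a$, then every path from $a$ to $v$ lies in $V_a$. If $v\in V_b$, then every path from $v$ to $b$ lies in $V_b$.
\item For each edge $ab$ of $G$, exactly one of $b\in V_a$ and $a\in V_b$ holds.
\item Every node lies in at most $t$ sets $V_a$ and at most $t$ sets $V_b$.
\end{enumerate}
\end{lem}
\begin{proof}
Along an arc, $r^+$ cannot increase and $r^-$ cannot decrease. This gives (1). Since $r^+(b)=r(b)$ and $r^-(a)=r(a)$, the alternatives in (2) are $r(b)>r(a)$ and $r(a)>r(b)$.

For (3), suppose $r^+(v)>0$ and let $b$ be the sink of rank $r^+(v)$. If $v\in V_a$, then $a$ reaches $b$ through $v$, and $r(a)<r(b)$. So $a$ is one of the at most $t$ lower-ranked neighbours of $b$. The other assertion is symmetric.
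\end{proof}

Repeatedly removing a vertex of least degree, and giving it the highest unused rank, produces a ranking of load at most $\kappa$ \cite{MB}. However, $G$ is part of the output, so we must find such a ranking without knowing $G$.

\section{Algorithms}\label{sec:algos}

\subsection{Description and Verification}
We begin with the matching. Call an element \emph{undecided} until it is paired or declared critical. The pairing rule of {\tt Scythe} pairs an undecided $y$ with $x$ when $x$ is the only undecided element covered by $y$ and $F_{xy}$ is invertible. When no pair is available, we declare critical an undecided element of least dimension.

\begin{lem}\label{lem:match}
This procedure yields a compatible acyclic matching in time $O(N+nd^\omega)$ and space $O(Nd^2)$.
\end{lem}
\begin{proof}
For each $y$, maintain the number of undecided elements that it covers, and enqueue $y$ when this number equals one. On dequeuing $y$, check that it is still undecided and that the number is still one, and then test the map. Each $y$ is tested at most once, and each covering relation is inspected a bounded number of times. If $(x,y)\lhd(x',y')$, then $x$ was already decided when $(x',y')$ was formed. So $\lhd$ follows the order of formation and has no cycles.
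\end{proof}

Given a ranking, the blocks are computed as follows.

\begin{center}
{\bf Algorithm: }{\tt Sweep}\\
{\bf In: }A flow graph and a ranking $r$.\quad {\bf Out: }The edges $ab$ of $G$ and the maps $F^\Sigma_{ab}$.\\[3pt]
\begin{tabular}{|c|l|}
\hline
01 & {\bf compute} $r^+$ and $r^-$ by two passes in topological order\\
02 & {\bf for each} source $a$ with $r^+(a)>r(a)$\\
03 & \tab {\bf list} $V_a$ in topological order by depth-first search from $a$\\
04 & \tab {\bf set} $P(a,a)=\id$, and $P(a,v)=0$ for the other $v\in V_a$\\
05 & \tab {\bf for each} $u\in V_a$ in order, and each arc $u\to v$ with $v\in V_a$\\
06 & \tab\tab {\bf add} $W_{uv}\circ P(a,u)$ to $P(a,v)$\\
07 & \tab {\bf output} $P(a,b)$ for each sink $b\in V_a$, and free the working storage\\
08 & {\bf repeat} Lines 02--07 backward from the sinks, using the sets $V_b$\\
\hline
\end{tabular}
\end{center}

\begin{prop}\label{prop:sweep}
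{\tt Sweep} outputs each edge of $G$ once, with the correct block. If $r$ has load at most $t\ge1$ and $\Gamma$ has $N_k$ nodes and arcs, it takes time $O(N_ktd^\omega)$ and working space $O(N_kd^2)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:key}(1), a search from $a$ which enters only nodes with $r^+(v)>r(a)$ finds all of $V_a$. Also, a predecessor of a node of $V_a$ either lies in $V_a$ or is not reached by $a$. Hence Line 06 evaluates the first sum in \eqref{eq:rec}. Line 08 evaluates the second, and Lemma \ref{lem:key}(2) gives the first assertion.

The sweep from $a$ inspects only arcs leaving $V_a$'s nodes, and the sweep from $b$ only arcs entering $V_b$'s nodes. By Lemma \ref{lem:key}(3), each arc is used in at most $2t$ sweeps, at a cost of $O(d^\omega)$ each. Only one matrix per node is stored at a time.
\end{proof}

To find a ranking, we maintain a set $Z\subseteq A\cup B$ of unranked vertices and run two processes together. In the \emph{forward} process, a node is \emph{opened} as soon as all of its predecessors have been \emph{released}. An open node holds the list of sources in $Z$ which reach it. A source starts with itself as its list. Any other node, on being opened, merges the lists of its predecessors. The \emph{backward} process has its own flags and lists, with arcs reversed and with sinks in place of sources.

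\begin{center}
{\bf Algorithm: }{\tt Peel}\\
{\bf In: }A flow graph.\quad {\bf Out: }A ranking of load at most $\kappa$.\\[3pt]
\begin{tabular}{|c|l|}
\hline
01 & {\bf set} $Z=A\cup B$ and $t=1$; in each process, open the nodes without predecessors\\
02 & {\bf while} $Z\neq\varnothing$\\
03 & \tab {\bf if} in either process an open, unreleased node $v$ has a list of length $\le t$\\
04 & \tab\tab {\bf release} $v$ in that process, and open any nodes that become eligible\\
05 & \tab\tab {\bf if} $v$ is a sink (forward process) or a source (backward process)\\
06 & \tab\tab\tab {\bf give} $v$ the highest unused rank, and erase it from $Z$ and all lists\\
07 & \tab {\bf else} increase $t$ by one\\
\hline
\end{tabular}
\end{center}

\begin{prop}\label{prop:peel}
{\tt Peel} keeps $t\le\kappa$ and returns a ranking of load at most $\kappa$. It uses $O(N_k\kappa)$ time and space.
\end{prop}
\begin{proof}
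Suppose Line 07 is reached, and let $b\in Z$ be a sink. Then $b$ is unreleased in the forward process. Among the unreleased nodes reaching $b$, let $v$ be first in topological order. Its predecessors are all released, so it is open, and its list has more than $t$ entries. All these sources reach $b$. Hence $b$ has degree greater than $t$ in the induced graph $G[Z]$, and by symmetry so does every source in $Z$. Therefore $t<\kappa$ before the increase.

A vertex ranked in Line 06 has at most $t$ neighbours in $Z$, and these are exactly its lower-ranked neighbours. So the load is at most $\kappa$.

Lists only shrink after they are built. Thus, in each process, every arc contributes at most $\kappa$ entries to a single merge. Duplicates are removed in linear time with a marking array. We keep the lists doubly linked, and give each vertex pointers to its occurrences, so that erasing an entry takes constant time. Finally, we keep a queue of the nodes satisfying Line 03. It is updated when a list is built or shortened, and by a scan of all nodes after each of the fewer than $\kappa$ increases of $t$.
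\end{proof}

The lists can be avoided at a small cost in time.

\begin{prop}\label{prop:lean}
A ranking of load at most $8\kappa$ can be found in time $O(N_k\kappa\log(2m/\kappa))$ and space $O(N_k)$.
\end{prop}
\begin{proof}
We first show how to find all vertices of degree at most $t$ in $G[Z]$, for given $Z$ and $t\ge1$. Give each node a counter $c(v)=0$. From each source in $Z$ in turn, run a search that enters only nodes with $c(v)\le t$, and add one to the counter of every node entered. We claim that after each search,
\[
c(v)=\min\big(t+1,\ \text{number of processed sources reaching }v\big).
\]
Suppose this holds so far, that the next source $a$ reaches $v$, and that $c(v)\le t$. Every node $u$ on a path from $a$ to $v$ has $c(u)\le c(v)\le t$, so the search enters $v$. This proves the claim. Each node is entered at most $t+1$ times. Together with the backward version, this finds the required vertices in time $O(N_kt)$ and space $O(N_k)$.

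Start with $Z=A\cup B$ and $t=1$, and proceed in rounds. If $|Z|\le t$, rank the remaining vertices arbitrarily and stop. Otherwise find the vertices of degree at most $t$ in $G[Z]$. If they make up at least half of $Z$, give them the highest unused ranks and remove them. If not, double $t$.

The graph $G[Z]$ has at most $\kappa|Z|$ edges, so doubling requires $t|Z|/2<2\kappa|Z|$. Hence $t<8\kappa$ throughout, which bounds the load. The doubling rounds cost $O(N_k\kappa)$ in all. In the $j$-th removal round, counting from $0$, we have $t<|Z|\le 2m/2^j$. These rounds therefore cost $O(N_k)$ times
\[
\sum_{j\ge0}\min(8\kappa,\,2m/2^j)=O(\kappa\log(2m/\kappa)).\qedhere
\]
\end{proof}

\subsection{Complexity Analysis}
We now prove the main theorem. If $\Sigma$ is not supplied, find it by Lemma \ref{lem:match}. Building the flow graphs and their weights takes time $O(Nd^\omega)$ and space $O(Nd^2)$. For each $k$, find a ranking by Proposition \ref{prop:peel} for part (1), or by Proposition \ref{prop:lean} for part (2), and then run {\tt Sweep}. Since $\sum_kN_k=O(N)$, Proposition \ref{prop:sweep} bounds the total time of the sweeps by $O(N\kappa d^\omega)$. Their working space is $O(Nd^2)$, and the output occupies $O(n+sd^2)$. Adding the cost of the rankings gives both parts. Neither $\kappa$ nor $s$ needs to be known in advance. \qed

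\section{Lower Bounds}\label{sec:lower}

\subsection{Stalkwise Programs}

\begin{defn}
A \emph{stalkwise program} for $(X,\Sigma)$ is a straight-line program in which each value is a map $F(x)\to F(y)$, for specified $x,y\in X$. Its inputs are the identity maps, the maps $F_{xy}$, and the inverses $F_{xy}^{-1}$ for $(x,y)\in\Sigma$. A step either
\begin{enumerate}
\item forms a linear combination, with constant coefficients in $\bR$, of two values having the same $x$ and $y$, or
\item composes a value $F(x)\to F(z)$ with a value $F(z)\to F(y)$.
\end{enumerate}
The program must produce every block of $F^\Sigma$, for every $F$ with which $\Sigma$ is compatible.
\end{defn}

The program may depend arbitrarily on $(X,\Sigma)$, and it may exploit cancellation. {\tt Sweep} is stalkwise. So is every sequence of pair reductions, because reducing one pair leaves the maps of the other pairs unchanged \cite[\S3.1]{CGN}.

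\begin{thm}\label{thm:stalkwise}
Let $q\ge2$, $h\ge1$ and $L\ge2h$. There is a pair $(X,\Sigma)$ with
\[
m=\kappa=q^h,\qquad s=m^2,\qquad n=2mL,\qquad p=q+1,
\]
for which every stalkwise program has at least
\[
qm^2(L-h)\ \ge\ \max\big(N\kappa/5,\ npm/6\big)
\]
compositions. For $q=2$ and $L=m$ this is $\Omega((N+s)^{3/2})$.
\end{thm}
\begin{proof}
Let $\Gamma$ have layers $0,\ldots,L$, each consisting of the words of length $h$ in $q$ letters. An arc to the next layer deletes the first letter and appends an arbitrary one. The sources form layer $0$ and the sinks form layer $L$. Apply Lemma \ref{lem:realize}. Every source reaches every sink, so the parameters are as stated, and $N\le(q+3)mL$. The displayed inequality and the last assertion follow from $L-h\ge L/2$.

Each element of $X$ lies over a node of $\Gamma$. The \emph{type} of a composition $F(x)\to F(z)\to F(y)$ is the triple of nodes below $x,z,y$. A \emph{bracketing} of a subpath $v_i,\ldots,v_k$ is empty if $k=i+1$. Otherwise it consists of a triple $(v_i,v_j,v_k)$ with $i<j<k$, together with bracketings of $v_i,\ldots,v_j$ and $v_j,\ldots,v_k$.

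We claim that every source-to-sink path $\gamma=(v_0,\ldots,v_L)$ has a bracketing whose triples are all types of the program. To see this, take all modules equal to $\bR$ and all matched maps equal to $-1$. Give weight $1$ to the arcs of $\gamma$ and weight $0$ to the others. We show by induction on the steps that a nonzero value between elements over distinct nodes goes from some $v_i$ to some $v_k$ with $i<k$, and that $v_i,\ldots,v_k$ has such a bracketing. This is clear for inputs. A nonzero linear combination has a nonzero summand. A nonzero composite has two nonzero factors. If its middle node equals one of its end nodes, apply the hypothesis to the factor joining distinct nodes. Otherwise combine the two bracketings with the type of the step. Since the output $P(v_0,v_L)$ equals $1$, the claim follows.

Put $\phi(i)=\min(i,h)$. For a triple $\tau$ of nodes in layers $i<j<k$, define
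\[
\chi(\tau)=\phi(j-i)+\phi(k-j)-\phi(k-i)\ge0.
\]
Over a bracketing of a full path, these numbers telescope to $L\phi(1)-\phi(L)=L-h$.

Choose $\gamma$ uniformly at random. It corresponds to a uniform word of length $h+L$, and its node in layer $i$ consists of the letters in positions $i+1,\ldots,i+h$. Requiring $\tau\subset\gamma$ prescribes $h+\phi(j-i)+\phi(k-j)$ letters. If $\chi(\tau)\ge1$, then $k-i>h$, and this number is $2h+\chi(\tau)$. Consequently
\[
\chi(\tau)\Pr[\tau\subset\gamma]\le m^{-2}\chi(\tau)q^{-\chi(\tau)}\le\frac1{qm^2}.
\]
The left side summed over all types in increasing layers is at least $L-h$, by the claim. So there are at least $qm^2(L-h)$ types.
\end{proof}

\subsection{Arbitrary Algorithms}
A \emph{branching program} on $\nu$ Boolean variables has a set of states, including an initial and an accepting state, and a sequence of steps. Each step reads a prescribed variable and updates the state as a function of the old state and the bit read. The program has \emph{size} at most $S$ if it has at most $S$ states, steps and variables. Consider the following statement.
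\begin{quote}
$(\ast)$\quad For some $\delta>0$, the accepted inputs of any branching program with $\nu$ variables and size at most $2^{\delta\nu}$ can be counted in time $O(2^{(1-\delta)\nu})$.
\end{quote}

Statement $(\ast)$ would have strong consequences. It gives an exponentially faster satisfiability algorithm for formulas of size $2^{o(\nu)}$, from which \cite{AHVW} deduce that $\mathsf E^{\mathsf{NP}}$ has no formulas of that size. It also refutes the $k$-Orthogonal Vectors conjecture. Indeed, an instance with $k$ lists of $M$ vectors in dimension $D$ is a program with $\nu=k\lceil\log M\rceil$ variables, $O(M)$ states and $\nu D$ steps, and $k$ may be taken large.

The Exponential Time Hypothesis and its strong form were announced to be false in October 2026, and we use neither. Those algorithms concern CNF formulas of bounded width. The $k$-Orthogonal Vectors conjecture is recorded as still open in \cite{Chukhin}, and to our knowledge $(\ast)$ is open too.

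\begin{thm}\label{thm:bp}
Fix $0<\mu\le1$, $\lambda\ge0$ and $\varepsilon>0$. Consider two-term parametrizations over rings $\Z/2^{j}$ with $j=O(\log U)$, given with a matching, such that
\[
p\le3,\qquad N\le U,\qquad m\le U^\mu,\qquad d\le U^\lambda,
\]
and whose Morse coboundary is a square matrix. If this matrix, or merely its trace, can be computed in time $O(U^{1+\mu+2\lambda-\varepsilon})$, then $(\ast)$ holds.
\end{thm}

Our algorithm takes time $O(U^{1+\mu+\omega\lambda})$ on these instances. So, unless $(\ast)$ holds, its exponent is optimal for bounded rank, and for all ranks if $\omega=2$. The case $\mu=1/2$, $\lambda=0$ likewise excludes time $O((N+s)^{3/2-\varepsilon})$.

The proof encodes a branching program in a graph whose nodes do not store all of the variables. The missing ones are guessed afresh whenever they are needed, and returning to the starting point forces the guesses to agree.

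Write $[Q]=\{0,\ldots,Q-1\}$, with $Q=2^\ell$. Given $g$ with $2g\ell\le\nu$, split the input of a program of size at most $S$ into
\[
\ba,\bb\in[Q]^g\qquad\text{and}\qquad\bc\in\{0,1\}^{\nu-2g\ell}.
\]
The $i$-th \emph{block} consists of the bits of $a_i$ and $b_i$. After adding idle steps, the program has $T\le2S$ steps, and $J_i\ge1$ of them read block $i$.

Define a graph $\Gamma$ with one source and one sink for each $\ba\in[Q]^g$, and with inner layers $0,\ldots,T+g$. Each inner layer consists of the tuples $(\bc,\bu,\sigma,w)$, where $\bu\in[(T+1)Q]^g$, $\sigma\in[TQ^2]$, and $w$ is a state. The arcs are as follows, omitting any whose head would be out of range.
\begin{enumerate}
\item The source $\ba$ is joined to $(\bc,\ba,0,w_{\rm init})$ in layer $0$, for every $\bc$.
\item Arcs into layer $j$, for $1\le j\le T$, simulate step $j$. If it reads a bit of $\bc$, the arc just updates $w$. Suppose it reads block $i$, which has been read $\rho$ times before. Then there is an arc for each $\beta\in[Q]$ with $u_i-\rho\beta\in[Q]$. This arc updates $w$ as though $(a_i,b_i)=(u_i-\rho\beta,\beta)$, adds $\beta$ to $u_i$, and adds $\beta^2$ to $\sigma$.
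\item For $1\le i\le g$ and each $\beta\in[Q]$, an arc into layer $T+i$ subtracts $J_i\beta$ from $u_i$ and $J_i\beta^2$ from $\sigma$.
\item The node $(\bc,\ba,0,w_{\rm acc})$ in the last layer is joined to the sink $\ba$.
\end{enumerate}

\begin{lem}\label{lem:encode}
The number of paths from the source $\ba$ to the sink $\ba$ equals the number of pairs $(\bb,\bc)$ for which $(\ba,\bb,\bc)$ is accepted.
\end{lem}
\begin{proof}
On such a path, let $\beta_{i1},\ldots,\beta_{iJ_i}$ be the values chosen for block $i$ in (2), and let $b_i$ be the value chosen in (3). Both $\bu$ and $\sigma$ return to their initial values, so
\[
\sum_j\beta_{ij}=J_ib_i\quad\text{for each }i,\qquad \sum_{i,j}\beta_{ij}^2=\sum_iJ_ib_i^2.
\]
These equations give $\sum_{i,j}(\beta_{ij}-b_i)^2=0$. Hence $\beta_{ij}=b_i$ always, and $u_i=a_i+\rho b_i$ after $\rho$ readings of block $i$. The path therefore follows the computation on $(\ba,\bb,\bc)$, which accepts. Conversely, an accepted input determines one such path, along which $\bu$ and $\sigma$ stay in range.
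\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bp}]
Let $S\le2^{\delta\nu}$ with $\delta\le 1$, and set
\[
\theta=\frac{\nu}{1+\mu+2\lambda},\qquad \ell=\big\lceil\sqrt{\nu\log S}\,\big\rceil,\qquad
g_0=\Big\lfloor\frac{\lambda\theta}\ell\Big\rfloor,\qquad g_1=\Big\lfloor\frac{\mu\theta}\ell\Big\rfloor,\qquad g=g_0+g_1.
\]
Then $0\le\nu-2g\ell\le(1-\mu)\theta+4\ell$. Moreover $S$, $T$, $Q$ and $(T+1)^g$ are all $2^{O(\ell)}$.

Within each layer of $\Gamma$, group the nodes which differ only in the first $g_0$ coordinates of $\bu$. Group the sources, and the sinks, in the same way using $\ba$. Give each group the free module on its members over $\bR=\Z/2^{\nu+1}$. Join two groups when some of their members are joined, using the adjacency matrix as the weight. The path sums of this quotient graph are matrices of path counts in $\Gamma$.

The number of inner groups is at most
\[
(T+g+1)\cdot2^{\nu-2g\ell}\cdot((T+1)Q)^{g_1}\cdot TQ^2\cdot S\le2^{\theta+O(\ell)}.
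\]
Each has at most $QS$ outgoing arcs, since the head is determined by $\beta$ and the new state. The source groups have at most one outgoing arc per group of layer $0$. Replace the outgoing arcs of every group by a binary tree, with identity weights on its internal arcs and the old weights on its final arcs. This preserves path sums and increases the size by a constant factor.

Lemma \ref{lem:realize} now gives a parametrization with
\[
p\le3,\qquad N\le2^{\theta+O(\ell)},\qquad m=Q^{g_1}\le2^{\mu\theta},\qquad d\le((T+1)Q)^{g_0}\le2^{\lambda\theta+O(\ell)},
\]
and $d=1$ if $\lambda=0$. It satisfies the hypotheses with $U=2^{\theta+C\ell}$, for a constant $C=C(\mu,\lambda)$. By Lemma \ref{lem:encode}, the trace of its Morse coboundary is the number of accepted inputs modulo $2^{\nu+1}$, which determines that number.

Writing down the instance takes time $2^{(1+2\lambda)\theta+O(\ell)}=2^{\nu-\mu\theta+O(\ell)}$. The assumed algorithm takes time $2^{\nu-\varepsilon\theta+O(\ell)}$. Since $\ell\le\sqrt\delta\,\nu+1$, both are $O(2^{(1-\delta)\nu})$ when $\delta$ is small enough.
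\end{proof}

\begin{rem}
It does not help to let the algorithm choose its own maximal compatible matching. Add a summand $\bR$ to every module, extending the matched maps by $-1$ and the others by $0$. This raises $d$ by one and preserves the trace. The matched maps are now the only invertible blocks, so $\Sigma$ is the unique maximal choice.
\end{rem}

\section{Applications to Cohomology Computation}\label{sec:apps}

\subsection{Graphs and Surfaces}
Sheaves on graphs are the basis of the distributed computations in \cite[\S5]{CGN}. For these, and for surfaces, the degeneracy is always bounded.

\begin{cor}
Consider a cellular sheaf on a regular CW complex of dimension at most two, in which each edge lies in at most two $2$-cells. The Morse complex of any compatible acyclic matching can be constructed in time $O(nd^\omega)$ and space $O(nd^2)$.
\end{cor}
\begin{proof}
Here $N=O(n)$. An edge has two vertices, so inner nodes of $\Gamma_0$ have at most one incoming arc, and sinks have at most two. Each sink therefore has degree at most two in $G_0$. Dually, each source has degree at most two in $G_1$. Hence $\kappa\le2$ and $s=O(n)$, and the main theorem applies.
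\end{proof}

\subsection{Integral Cohomology}
Theorem \ref{thm:bp} concerns the Morse complex. Over the integers the obstruction applies to cohomology itself, however it is computed. We pass from matrices to $2$-complexes, a strategy used for Betti numbers in \cite{EP}.

\begin{cor}
Let $\varepsilon>0$. Suppose that the order of $H^2(K;\Z)$ can be computed in time $O(n^{2-\varepsilon})$ for all simplicial $2$-complexes $K$ with $n$ simplices for which it is finite. Then $(\ast)$ holds.
\end{cor}
\begin{proof}
Take the graph in the proof of Theorem \ref{thm:bp} with $\mu=1$ and $\lambda=0$. It has size $2^{\nu/2+O(\ell)}$. Let $D$ be its integer matrix of source-to-sink path counts, so that $\tr D\le2^\nu$ is the number of accepted inputs.

Put $\Theta=2^{\nu+2}$. Before each sink insert a chain of $\nu+2$ diamonds, each of which doubles the number of paths. Then join each source directly to the sink of the same name. The path count matrix becomes $I+\Theta D$.

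Lemma \ref{lem:realize} over $\Z$ gives a square coboundary matrix $\Delta$ with entries $0,\pm1$. In topological order its matched part is triangular with diagonal $-1$, and the Schur complement of that part is $I+\Theta D$. Thus
\[
|\det\Delta|=|\det(I+\Theta D)|,\qquad \det(I+\Theta D)\equiv1+\Theta\tr D\pmod{\Theta^2}.
\]
In particular $\det\Delta\neq0$. The residue of $|\det\Delta|$ modulo $\Theta$ reveals the sign of $\det(I+\Theta D)$, and the residue modulo $\Theta^2$ then gives $\tr D$.

Form a wedge of circles, one for each column $x$ of $\Delta$. For each row $y$, attach a disc along the word $\prod_xx^{\Delta_{yx}}$. The cellular coboundary from degree $1$ to degree $2$ is $\Delta$, so $H^2$ has order $|\det\Delta|$. Subdivide each circle into three edges, and triangulate each disc by a collar and a cone. The resulting simplicial complex has $n=2^{\nu/2+O(\ell)}$ simplices. As before, time $O(n^{2-\varepsilon})$ gives $(\ast)$ for small $\delta$.
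\end{proof}

\begin{rem}
Three questions remain open.
\begin{enumerate}
\item We attain the optimal time and linear space together when $\kappa=O(d^2)$ or $\log(2m/\kappa)=O(d^\omega)$. We do not know whether this is always possible.
\item Outside the stalkwise model, the lower bound is conditional on the failure of $(\ast)$, and it is separated from the upper bound by a factor $d^{\omega-2}$.
\item Our lower bounds do not apply to Betti numbers over a field, which might be computable faster than the Morse complex.
\end{enumerate}
\end{rem}

\end{document}
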